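\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\snred}{\leq_{\rm T}^{\rm SN}}
\newcommand{\rsred}{\leq_{\rm T}^{\rm RS}}
\newcommand{\ored}{\leq_{\rm T}^{\rm O}}
\newcommand{\notrsred}{\not\leq_{\rm T}^{\rm RS}}
\newcommand{\notored}{\not\leq_{\rm T}^{\rm O}}
\newcommand{\npconp}{{\rm NP}\cap{\rm coNP}}
\newcommand{\qm}{\mbox{\bf ?}}
\newcommand{\sproof}{\noindent{\bf Proof}\quad}
\newcommand{\eproof}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Robust Reductions: A Short Proof of the\\ Optimal Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the optimal separation between strong and robustly strong
reductions, which was stated by Gavald\`a and Balc\'azar and proved by
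Cai, Hemaspaandra, and Wechsung. The existing proof treats sets inside and
outside EXP separately, obtains an oracle that need not be recursive,
and then runs a further construction to make it recursive.

We give a short, self-contained proof with one construction, which is
effective from the start and is the same for all sets. It also
separates strong reductions from overproductive reductions in the same
optimal sense.
\end{abstract}

\section{Introduction}

To compare two reducibilities, one may ask for a pair of sets on which
they disagree. A more demanding question is which sets can occur as the
left-hand side of such a pair. This paper concerns a case in which that
question has a complete answer.

A strong reduction~\cite{Sel,Lon} from $A$ to $B$ is a nondeterministic
polynomial-time machine that, given oracle $B$, finds the right answer
to ``$x\in A$?'' on some path and the wrong answer on none. It is
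robustly strong~\cite{GB} if, whatever oracle it is given, some path
answers and no two paths disagree. A set in $\npconp$ reduces to every
set in both senses, as it needs no oracle at all. The separation theorem
says that this is the only obstacle:
\begin{quote}
If $A$ is recursive and $A\notin\npconp$, then there is a recursive set
$B$ to which $A$ has a strong reduction but no robustly strong one.
\end{quote}
Gavald\`a and Balc\'azar stated this in 1991~\cite[Theorem~11]{GB}. An
error in their argument was noticed by Han (see~\cite{CHW}), and a
correct proof was given by Cai, Hemaspaandra, and
Wechsung~\cite[Theorem~3.4]{CHW}. We know of no other proof.

The proof in~\cite{CHW} has three parts. For $A\in{\rm EXP}$, it codes
$A$ into $B$, with padding that depends on the time complexity of $A$,
and shows that a robustly strong reduction would put $A$ in $\npconp$.
For $A\notin{\rm EXP}$, a second simulation shows that such a reduction
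would put $A$ in EXP. In both cases each stage of the construction asks
a question about all infinite extensions of the current oracle that
respect the coding. So a third part is needed, in which the noneffective
result is used to prove that an effective search terminates.

Two changes remove this three-part structure. First, a strong reduction
of $A$ to itself that takes square roots of lengths can be unfolded
nondeterministically in polynomial time. This gives $A\in\npconp$
directly, with no time bound on $A$, and so EXP plays no role. Second,
we start from the set of \emph{all} codewords and only delete. Each
input is tested against a single finite oracle, the current set cut off
at the square root of the input length. A stage therefore searches
for one string with a decidable property, and never considers extensions
of the oracle.

Several ingredients come from earlier work. The code is that of
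Gavald\`a and Balc\'azar, as described in~\cite{CHW}. From~\cite{CHW} we
take the idea of running the machine on an oracle that codes only short
strings and preserving a wrong path if there is one. Computing $A$ from
its values on shorter strings also appears there, in the deterministic
exponential-time simulation; that paper credits Watanabe with pointing
out a use of self-reducibility, and names Simon and Gill~\cite{SG} as an
antecedent of its method. Preserving a path by keeping its queries out
of the oracle goes back to Baker, Gill, and Solovay~\cite{BGS}.
Unfolding a self-reduction that shrinks lengths polynomially is a
familiar device; see, for example, Allender and Kouck\'y~\cite{AK}. Our
contribution is the way these are combined. The proof uses no result
from any of these papers.

Section~\ref{s:defs} gives the definitions, Section~\ref{s:main} contains
the whole proof, and Section~\ref{s:concl} notes two by-products.

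\section{Three Reducibilities}\label{s:defs}

Strings are binary and are ordered first by length and then
lexicographically. We write $A(x)\in\{0,1\}$ for the characteristic
function of $A$, and $C^{\leq r}$ for the set of strings in $C$ of length
at most $r$.

An NPTM is a nondeterministic oracle Turing machine whose running time is
bounded by a single polynomial for all oracles. Each path has outcome $1$
(accept), $0$ (reject), or~\qm. Given a set $A$, call a path on input $x$
\emph{wrong} if its outcome is $1-A(x)$. Call the computation $N^D(x)$
\emph{correct} if some path has outcome $A(x)$ and no path is wrong. Thus
a computation that is not correct either has a wrong path or has only
\qm~paths. Note that $A\in\npconp$ exactly if some NPTM that makes no
queries is correct on every input.

\begin{definition}~
\begin{enumerate}
\item {\rm\cite{Sel,Lon}} (``strong'')\quad
$A\snred B$ via the NPTM $N$ if $N^B(x)$ is correct for every $x$.
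\item {\rm\cite{CHW}} (``overproductive'')\quad
$A\ored B$ via $N$ if $A\snred B$ via $N$ and, for all $D$ and $x$, some
path of $N^D(x)$ has outcome $0$ or $1$.
\item {\rm\cite{GB}} (``robustly strong'')\quad
$A\rsred B$ via $N$ if $A\ored B$ via $N$ and, for all $D$ and $x$, the
outcomes $0$ and $1$ do not both occur in $N^D(x)$.
\end{enumerate}
When ``via $N$'' is omitted, we mean that some such $N$ exists.
\end{definition}

\section{A Strong Separation by Deleting Codewords}\label{s:main}

Fix a set $A\notin\npconp$. For each string $u$, define the \emph{block}
of $u$ to be
\[
T_u=\{\,uyb \mid |y|=|u| \mbox{ and } b=A(u)\,\},
\]
and let $T=\bigcup_u T_u$. The block $T_u$ consists of $2^{|u|}$ strings,
all of length $2|u|+1$. We have:
\begin{equation}\label{e:code}
\mbox{If $B\subseteq T$ and $B$ meets every block, then $A\snred B$.}
\end{equation}
Indeed, on input $u$, guess $y$ of length $|u|$ and a bit $b$, and output
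$b$ if $uyb\in B$ and \qm\ otherwise.

We first show that short codewords do not suffice to compute $A$. Let
$r(x)=\lfloor\sqrt{|x|}\rfloor$, and let $N[C,x]$ denote the computation
of $N$ on input $x$ with oracle $C^{\leq r(x)}$.

\begin{lemma}\label{l:short}
Let $N$ be an NPTM, and let $C=T-F$ with $F$ finite. Then there are
infinitely many $x$ for which $N[C,x]$ is not correct.
\end{lemma}

\sproof
Suppose that $N[C,x]$ is correct whenever $|x|\geq n_0$, where
$n_0\geq2$. Consider the following nondeterministic procedure $M$, which
uses no oracle.
\begin{quote}
On input $x$ with $|x|<n_0$, return $A(x)$ from a finite table.
Otherwise, guess and follow a path of $N$ on $x$, and return its outcome.
Answer a query $q$ with ``no'' if $|q|>r(x)$, or $q\in F$, or $|q|$ is
even. Any other query has the form $uyb$, with $|y|=|u|$ and $b$ a bit.
For such a query call $M(u)$. If the call returns \qm, then stop and
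return~\qm. If not, answer ``yes'' exactly if it returns $b$.
\end{quote}
We check by induction on $|x|$ that $M(x)$ is correct. This is clear for
$|x|<n_0$. For longer $x$, each call $M(u)$ has $|u|\leq r(x)<|x|$, so it
can return $A(u)$ and cannot return the opposite bit. Hence every query
can be answered, and every answer agrees with $C^{\leq r(x)}$. So $M(x)$
has the same non-\qm\ outcomes as $N[C,x]$, and is correct.

Let $t(n)$ be the greatest number of steps in a run of $M$, calls
included, on an input of length at most $n$. Apart from polynomially many
steps of its own, such a run makes polynomially many calls, on strings of
length at most $\sqrt n$. So for some constant $k$,
\[
t(n)\leq n^k\,t(\lfloor\sqrt n\rfloor)\qquad\mbox{for all } n\geq2 .
\]
Since $n^k(\sqrt n)^{2k}=n^{2k}$, induction gives $t(n)\leq t(1)\,n^{2k}$
for all $n\geq1$. Thus $A\in\npconp$, a contradiction.
\eproof

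The separation now follows by a direct diagonalization.

\begin{theorem}\label{t:main}
$(\forall A\notin\npconp)(\exists B\mbox{ \rm recursive in }A)
[A\snred B\wedge A\notored B]$.
\end{theorem}

\sproof
Let $N_1,N_2,\ldots$ be a standard effective enumeration of the NPTMs, in
which $N_i$ is clocked to run in time $p_i(n)=n^i+i$ with every oracle.
We start with $B_0=T$ and delete finitely many strings at each stage. Let
$m_0=0$.

\medskip
\noindent{\it Stage $i$} ($i\geq1$).\quad
Let $x_i$ be the first string $x$ such that
\[
r(x)>m_{i-1},\qquad p_i(|x|)<2^{r(x)/2},\qquad\mbox{and}\qquad
N_i[B_{i-1},x]\mbox{ is not correct.}
\]
It exists by Lemma~\ref{l:short}, since both inequalities hold for all
long enough $x$. Put $r_i=r(x_i)$ and $m_i=p_i(|x_i|)$. If
$N_i[B_{i-1},x_i]$ has a wrong path, take the first one, and form $B_i$ by
deleting from $B_{i-1}$ all strings longer than $r_i$ that this path
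queries. Otherwise let $B_i=B_{i-1}$.
\medskip

Let $B=\bigcap_i B_i$. Observe that $0<r_1<m_1<r_2<m_2<\cdots$, and that
Stage~$i$ deletes at most $m_i$ strings, all with lengths in the interval
$(r_i,m_i]$.

\medskip
\noindent{\it $B$ is recursive in $A$.}\quad
Given $A$, we can decide $T$ and so carry out each stage. Since
$r_i\geq i$, a string $w$ is in $B$ exactly if it is in $B_{|w|}$.

\medskip
\noindent{\it $A\snred B$.}\quad
The intervals $(r_i,m_i]$ are disjoint, so at most one stage deletes from
a given block $T_u$. If Stage~$i$ does, then $2|u|\geq r_i$, and so the
block has $2^{|u|}\geq2^{r_i/2}>m_i$ elements. Hence $B$ meets every
block, and (\ref{e:code}) applies.

\medskip
\noindent{\it $A\notored B$.}\quad
Suppose that $A\ored B$ via $N_i$. Then $N_i[B_{i-1},x_i]$ has a
non-\qm\ path. As this computation is not correct, it has a wrong path.
Consider the one taken in Stage~$i$. Its queries of length at most $r_i$
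were answered according to $B$, because no string that short is deleted
from Stage~$i$ onward. Its longer queries were answered ``no,'' and
Stage~$i$ ensured that they are not in $B$. So it is a wrong path of
$N_i^B(x_i)$, a contradiction.
\eproof

Every robustly strong reduction is overproductive, and a set recursive in
a recursive set is recursive. So we have the theorem quoted in the
introduction.

\begin{corollary}\label{c:main}
{\rm\cite[Theorem~3.4]{CHW}}
\[
(\forall\mbox{ \rm recursive }A\notin\npconp)
(\exists\mbox{ \rm recursive }B)[A\snred B\wedge A\notrsred B].
\]
\end{corollary}

Theorem~\ref{t:main} also covers the remark in~\cite{CHW} that $B$ can be
taken recursive in $A$. As for $\ored$, that paper states its separation
from $\snred$ for one specially constructed tally
set~$A$~\cite[Theorem~4.2]{CHW}, whereas Theorem~\ref{t:main} applies to
every $A$ outside $\npconp$.

\section{Conclusions and Open Problems}\label{s:concl}

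The separation needs only one recurrence and one diagonalization. The
same argument proves Long's theorem~\cite{Lon} that for each recursive
$A\notin{\rm P}$ there is a recursive $B$ with $A\snred B$ and
$A\not\leq_{\rm T}^{\rm p}B$. Let the $N_i$ range over deterministic
machines with outcomes $0$ and $1$. The procedure $M$ is then
deterministic, so Lemma~\ref{l:short} needs only $A\notin{\rm P}$, and
the rest is unchanged.

Cai, Hemaspaandra, and Wechsung~\cite[Section~6]{CHW} ask whether
$\rsred$ changes if the polynomial time bound may depend on the oracle.
We do not answer this, but Corollary~\ref{c:main} holds under either
definition. To see why, we use a truncation like the one in that section.
Given a robustly strong reduction from $A$ to $B$ in the more liberal
sense, clock it with the polynomial that is valid for $B$, and give
outcome $1$ to each path that exceeds the clock. The result is an NPTM
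that behaves as before with oracle $B$ and has a non-\qm\ path for every
oracle and input. So $A\ored B$, which is false for the set $B$ of
Theorem~\ref{t:main}.

They also conjecture~\cite[Section~4]{CHW} that Corollary~\ref{c:main}
remains true with $\ored$ in place of $\snred$. Our construction does not
establish this, since the decoding machine behind (\ref{e:code}) has only
\qm~paths when its oracle is empty.

\begin{thebibliography}{9}

\bibitem{AK}
E.~Allender and M.~Kouck\'y.
Amplifying lower bounds by means of self-reducibility.
{\em Journal of the ACM}, 57(3), 2010. Also ECCC Report TR08-038.

\bibitem{BGS}
T.~Baker, J.~Gill, and R.~Solovay.
Relativizations of the P=?NP question.
{\em SIAM Journal on Computing}, 4(4):431--442, 1975.

\bibitem{CHW}
J.-Y. Cai, L.~Hemaspaandra, and G.~Wechsung.
Robust reductions.
{\em Theory of Computing Systems}, 32(6):625--647, 1999.
Theorem and section numbers refer to arXiv:cs/9906033.

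\bibitem{GB}
R.~Gavald\`a and J.~Balc\'azar.
Strong and robustly strong polynomial-time reducibilities to sparse sets.
{\em Theoretical Computer Science}, 88(1):1--14, 1991.

\bibitem{Lon}
T.~Long.
Strong nondeterministic polynomial-time reducibilities.
{\em Theoretical Computer Science}, 21(1):1--25, 1982.

\bibitem{Sel}
A.~Selman.
Polynomial time enumeration reducibility.
{\em SIAM Journal on Computing}, 7(4):440--457, 1978.

\bibitem{SG}
I.~Simon and J.~Gill.
Polynomial reducibilities and upward diagonalizations.
In {\em Proceedings of the 9th ACM Symposium on Theory of Computing},
pages 186--194, 1977.

\end{thebibliography}

\end{document}
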